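\documentclass[reqno]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\tr}{\mathrm{tr}_N}
\newcommand{\UN}{\mathrm{U}(N)}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\ii}{\sqrt{-1}\,}

\begin{document}
\title[Large deviations and ground states]{Large deviations for the matrix liberation process:\\ \small a criterion through ground states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the free energy of any Lipschitz function of Haar unitary matrices is, for large $N$, a difference of two ground state energies of a universal random polynomial. As a consequence, once independent Haar unitaries are included in the initial data, the unitary Brownian motion and the matrix liberation process satisfy a full large deviation principle if and only if the data converge in existential type. We also give free initial data for which no large deviation principle holds with any rate function.
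\end{abstract}
\maketitle

\section{Introduction}

The matrix liberation process was introduced by Ueda \cite{U1} in order to compare orbital free entropy with Voiculescu's free mutual information. His program follows Biane--Capitaine--Guionnet \cite{BCG}, and its central problem is to prove a full large deviation principle (LDP) with speed $N^2$; see \cite[Remark 4.4]{U2}. An upper bound is known for this process and for the underlying unitary Brownian motion \cite{U1,U2}. In \cite{U3} a matching lower bound was obtained at the states produced by polynomial potentials. The corresponding problem for independent GUE matrices is Voiculescu's question whether the $\limsup$ in microstates free entropy may be replaced by a $\liminf$ \cite{V2}. It has been solved under convexity assumptions \cite{Dab}, but is open in general (see e.g.\ \cite{GHR}).

Microstates and non-microstates free entropy are now known to differ even when both are finite \cite{OAI,J2}. Thus one should not expect the explicit rate functions of the upper bounds to be the true ones, and the question is when an LDP holds with \emph{some} rate function. Jekel \cite{J1} described the large deviations along an ultrafilter by means of formulas in which optimizations are nested with fresh noise. Convergence of all first-order formulas cannot serve as a hypothesis, however, since the theory of $M_N(\mathbb C)$ does not converge \cite{AT}.

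We will show that one block of maximizations is exactly what matters. Say that matrices $X_N$ \emph{converge existentially} if $\max_{V\in\UN^r}f(X_N,V)$ converges for every $r$ and every Lipschitz function $f$ of finitely many mixed moments. Let $\widehat X_N$ be obtained from $X_N$ by adjoining independent Haar unitaries. Our main result, Theorem \ref{main}, says that either of the two processes with initial data $\widehat X_N$ satisfies a full LDP if and only if $\widehat X_N$ converges existentially. The rate function and the limits of the maxima then determine each other, and the LDP holds for the data $X_N$ as well. No convexity or smallness is assumed.

The main difficulty is to recover the volume of a set of matrices from statements that only assert the existence of matrices. For this purpose we construct polynomials $P_p(W,V)$ such that, for Haar unitaries $W$ and all bounded Lipschitz functions $F$,
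\begin{equation}\label{intro}
\frac1{N^2}\log\int e^{N^2F}d\mu\ \approx\ \E\max_V\big(\tr P_p(W,V)+F(V)\big)-\E\max_V\tr P_p(W,V).
\end{equation}
The error vanishes as $N\to\infty$ and then $p\to\infty$ (Theorem \ref{ground}). The principle behind \eqref{intro} is not new. It appears in the reduction of counting to existence by hashing \cite{GS}, in the Gumbel perturbation method \cite{HJ}, and in the large $p$ limit of $p$-spin glasses \cite{Der}. What we add is that the perturbation can be a non-commutative polynomial independent of $N$, and that no constant factor per dimension is lost in the volume.

Two applications are given. First, there are free initial data, strongly convergent in all tensor powers, for which neither process satisfies any LDP (Theorem \ref{fail}). Second, the LDP for the liberation of Haar distributed data is equivalent to the equality of the $\limsup$ and $\liminf$ versions of unitary free entropy in the presence of other variables (Corollary \ref{voic}). We do not decide whether Haar unitaries converge existentially, so Voiculescu's question itself remains open.

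Section 2 fixes notation, and Section 3 proves \eqref{intro}. The criterion is proved in Section 4 and applied in Section 5.

\section{Preliminaries}

We write $\tr$ for the normalized trace, $\|\cdot\|_1,\|\cdot\|_2$ for the associated norms, and $\mu$ for the Haar probability measure on any power of $\UN$. In Sections 2 and 4, $N$ may run through an arbitrary infinite set of sizes.

\subsection{The two processes}
We follow the notation of \cite{U3}. \emph{Data} are self-adjoint $N\times N$ matrices $X_N=(X_{N,ij})_{1\le i\le n+1,\,j\ge1}$ with operator norms at most a fixed $R\geq1$. Let $H_1,\dots,H_n$ be independent self-adjoint matrix Brownian motions with $\E H_i(t)^2=t1$, and let
\[
dU_i(t)=\ii dH_i(t)\,U_i(t)-\tfrac12U_i(t)\,dt,\qquad U_i(0)=1.
\]
Set $U_{n+1}\equiv1$. We denote by $\varphi_N$ the joint $*$-distribution of $X_N$ and the $U_i(t)$, and by $\tau_N$ that of the matrix liberation process $U_i(t)X_{N,ij}U_i(t)^*$. Both are random continuous tracial states. The topology is convergence of each moment, locally uniformly in the times. The laws of $\varphi_N$ are exponentially tight (\cite[\S5.1]{U1}, \cite[\S7]{U2}), and $\tau_N$ is the image of $\varphi_N$ under a fixed continuous map \cite[\S6.2]{U3}. An LDP always means both bounds, with speed $N^2$ and a common lower semicontinuous rate function.

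\subsection{Existential convergence}
A \emph{test function} has the form
\[
f(X,V)=\psi\big(\tr Q_1(X,V),\dots,\tr Q_s(X,V)\big),\qquad V\in\UN^r,
\]
with self-adjoint $*$-polynomials $Q_k$ and a real Lipschitz function $\psi$. It is bounded and $\|\cdot\|_2$-Lipschitz, uniformly in $N$. Countably many test functions are dense among all of them, also uniformly in $N$. The data \emph{converge existentially} if $\max_Vf(X_N,V)$ converges for all $r$ and $f$.

Let $W_N=(W_{N,k})_{k\ge1}$ be independent Haar unitaries, independent of the Brownian motions. Adjoining their real and imaginary parts to the first family of $X_N$ gives new data $\widehat X_N$. An $L$-Lipschitz function of finitely many $W_{N,k}$ deviates from its mean by more than $\eta$ with probability at most $2e^{-cN^2\eta^2/L^2}$ \cite{MM}. By the Borel--Cantelli lemma, $\widehat X_N$ converges existentially with probability $0$ or $1$. The latter happens exactly when
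\begin{equation}\label{e}
e(f):=\lim_N\E\max_Vf(\widehat X_N,V)
\end{equation}
exists for every test function $f$.

\subsection{Balls in the unitary group}
Fix $r$, and put $\G=\UN^r$ and $D=rN^2$. Let $d_0(V,V')^2=\frac1r\sum_i\|V_i-V_i'\|_2^2$ and let $d$ be the associated geodesic distance. Then $\frac2\pi d\le d_0\le d\le\pi$. Write $b(\delta)$ for the measure of a $d$-ball of radius $\delta$. Since the Ricci curvature is non-negative, $b(\delta)\delta^{-D}$ is non-increasing by the Bishop--Gromov theorem. Hence a ball of radius $a$ is covered by $(1+2a/\delta)^D$ balls of radius $\delta$. We also have (see \cite{Sz})
\begin{equation}\label{ball}
(\delta/\pi)^D\le b(\delta)\le(C\delta)^D,\qquad 0<\delta\le\pi.
\end{equation}

\subsection{Gaussian processes}
We use Dudley's entropy bound, Gaussian isoperimetry and the Sudakov--Fernique inequality, for which we refer to \cite{AdT}. The last says that, of two Gaussian processes with the same means, the one with larger increments has the larger expected maximum. By adding independent noise to either process, one gets the following consequence. If the index set has $m$ points and the variances of the increments differ by at most $\gamma$, then the expected maxima differ by at most $\sqrt{\gamma\log m}$.

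Let $\Phi$ be the standard normal distribution function. Ehrhard's inequality \cite{Ehr} implies that $t\mapsto\Phi^{-1}(\PP(\max Y\le t))$ is concave for a continuous Gaussian process $Y$ on a compact set.

\section{Free energy as a ground state energy}

Fix $r$ and $L$. Let $\mathcal F_L$ be the set of $L$-Lipschitz functions $F:(\G,d)\to[-L,L]$, and set
\[
\Lambda_N(F):=\frac1{N^2}\log\int_\G e^{N^2F}d\mu.
\]
In this section $o(1)$ denotes a quantity with $\lim_{p}\limsup_{N}|o(1)|=0$, uniformly in $F\in\mathcal F_L$. For a large integer $p$ we put
\[
\kappa=\sqrt{r\log p},\qquad \ell=p^{-1/2}\log p,\qquad\varepsilon=p^{-1/2}(\log p)^2.
\]

\subsection{A rapidly decorrelating field}
Define
\[
z(V,V')=\frac12+\frac1{2r}\sum_{i=1}^r\tr(V_i^*V_i'),\qquad K=|z|^{2p}.
\]
The kernel $K$ is positive definite and polynomial. Hence there is a continuous centered Gaussian field $Y$ on $\G$ with covariance $K/N^2$, and its law is invariant under left translations. Since $|z|^2\le\mathrm{Re}\,z=1-d_0^2/4$, we have
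\begin{equation}\label{K}
0\le K\le e^{-pd^2/\pi^2},\qquad \E|Y(V)-Y(V')|^2\le p\,d(V,V')^2/N^2.
\end{equation}

A packing by balls would lose a factor $2^D$ in volume, which we cannot afford. We use instead the ball carving construction familiar from \cite{CKR}.

\begin{lemma}\label{cells}
There is a finite family $\mathcal C$ of non-empty compact subsets of $\G$, with diameters at most $2\varepsilon$ and mutual distances at least $\ell$, such that
\[
\mu\Big(\bigcup\mathcal C\Big)=e^{o(1)N^2},\qquad N^{-2}\log|\mathcal C|=(1+o(1))\kappa^2/2.
\]
\end{lemma}
\begin{proof}
Put $b'=b(\varepsilon+\ell)$ and $m=\lceil1/b'\rceil$. Choose $g_1,\dots,g_m$ independently according to $\mu$. Let $C_k$ be the closed $\varepsilon$-ball about $g_k$ with the open $(\varepsilon+\ell)$-balls about $g_1,\dots,g_{k-1}$ removed. These sets have the required diameters and distances. A given point lies in their union with probability
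\[
b(\varepsilon)\sum_{k=1}^m(1-b')^{k-1}\ge\frac{b(\varepsilon)}{2b'}\ge\frac12\Big(1+\frac1{\log p}\Big)^{-D}.
\]
Fix an outcome for which the union has measure at least $b(\varepsilon)/2b'$, and discard the empty sets. Then $1/2b'\le|\mathcal C|\le2/b'$, and \eqref{ball} gives the last assertion.
\end{proof}

For $C\in\mathcal C$ write $Y_C=\max_CY$, and set $\rho(t)=\sum_{C\in\mathcal C}\PP(Y_C>t)$.

\begin{lemma}\label{slope}
There is $t_*=(1+o(1))\kappa$ such that
\[
N^{-2}\log\rho(t_*+s/\kappa)=-s+o(1),
\]
uniformly for $s$ in any bounded interval.
\end{lemma}
\begin{proof}
By \eqref{K} and Dudley's bound,
\[
\E Y_C\le C'\sqrt r\int_0^2\sqrt{\log(1+2\varepsilon\sqrt p/u)}\,du=O(\sqrt{\log\log p}).
\]
The variance of $Y_C$ is at most $N^{-2}$. Thus all the medians are bounded by some $t_0=O(\sqrt{\log\log p})$ independent of $N$ and $C$.

The function $h_C(t)=N^{-1}\Phi^{-1}(\PP(Y_C\le t))$ is concave on $(0,\infty)$. Isoperimetry and comparison with a single point of $C$ give
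\[
t-t_0\le h_C(t)\le t,\qquad t\ge t_0.
\]
So $h_C(t)-t$ is concave on $[t_0,\infty)$ with values in $[-t_0,0]$. It is therefore non-decreasing, and its slopes to the right of $t$ are at most $t_0/(t-t_0)$. Consequently, in any range $t=(1+o(1))\kappa$, the function $h_C$ has values $(1+o(1))\kappa$ and slopes $1+o(1)$. Moreover,
\begin{equation}\label{tail}
\log\PP(Y_C>t)=-N^2h_C(t)^2/2+O(\log N),\qquad t_0\le t\le2\kappa.
\end{equation}

By \eqref{tail} and Lemma \ref{cells}, for each $\theta\in(0,1)$ we have $\rho((1-\theta)\kappa)>1>\rho((1+\theta)\kappa)$ once $p$ and then $N$ are large. As $\rho$ is continuous and decreasing, $\rho(t_*)=1$ for some $t_*=(1+o(1))\kappa$. By the estimates on $h_C$,
\[
\tfrac12h_C(t_*+s/\kappa)^2-\tfrac12h_C(t_*)^2=s+o(1)
\]
uniformly in $C$. Insert this in \eqref{tail} and sum over $C$.
\end{proof}

\begin{proposition}\label{gumbel}
$\E\max_\G(\kappa Y+F)=\kappa t_*+\Lambda_N(F)+o(1)$.
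\end{proposition}
\begin{proof}
Write $\Lambda=\Lambda_N(F)\in[-L,L]$ and fix $\eta\in(0,1)$. All the maxima below have standard deviation at most $\kappa/N$, so it suffices to estimate their medians.

\emph{Upper bound.} Let $A\subset\G$ be closed, let $A'$ be its closed $2\varepsilon$-neighborhood, and put $E=\{Y>t\}$. Choose a maximal set $E_0\subset E$ with mutual distances greater than $2\varepsilon$. If $gE$ meets $A$, then $gE_0$ meets $A'$. On the other hand, distinct points of $gE_0$ cannot lie in one member of $\mathcal C$. Therefore
\begin{gather*}
\mu\{g:gE\cap A\ne\emptyset\}\le|E_0|\,\mu(A'),\\
\int|\{C\in\mathcal C:gE\cap C\ne\emptyset\}|\,d\mu(g)\ge|E_0|\,\mu\Big(\bigcup\mathcal C\Big).
\end{gather*}
Eliminate $|E_0|$ and take expectations. The invariance of $Y$ gives
\begin{equation}\label{first}
\PP\big(\max_AY>t\big)\le\mu(A')\,\rho(t)\,e^{o(1)N^2}.
\end{equation}
Take $A=\{F\ge s\}$ and $t=t_*+(\Lambda-s+\eta)/\kappa$. Markov's inequality gives $\mu(A')\le e^{N^2(\Lambda-s+2L\varepsilon)}$. By Lemma \ref{slope}, the right-hand side of \eqref{first} is then at most $e^{-N^2(\eta+o(1))}$. A union bound over $s\in\eta\mathbb Z\cap[-L-1,L]$ shows that $\max(\kappa Y+F)\le\kappa t_*+\Lambda+2\eta$ with probability tending to one.

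\emph{Lower bound.} Pick a point $V_C$ in each $C$, and put
\[
\Sigma(g)=\sum_{C\in\mathcal C}\PP\Big(Y_C>t_*+\frac{\Lambda-\eta-F(gV_C)}\kappa\Big).
\]
By the invariance of $\mu$ and Lemma \ref{slope},
\[
\int\Sigma\,d\mu=\int\rho\Big(t_*+\frac{\Lambda-\eta-F}\kappa\Big)d\mu=e^{N^2(\eta+o(1))}.
\]
Hence we can fix $g$ with $\Sigma(g)\ge1$. Let $Y'$ be the field on $\bigcup_CgC$ which has the law of $Y$ on each $gC$, but is independent on different sets. With probability at least $1-e^{-\Sigma(g)}>1/2$,
\[
\max(\kappa Y'+F)\ge\kappa t_*+\Lambda-\eta-2L\varepsilon.
\]
By \eqref{K}, $K\le\gamma:=e^{-(\log p)^2/\pi^2}$ between different sets $gC$. Add to $Y$, on each of these sets, an independent Gaussian constant of variance $\gamma/N^2$. The resulting field has increments at least as large as those of $Y'$. By the Sudakov--Fernique inequality,
\[
\E\max(\kappa Y'+F)\le\E\max_\G(\kappa Y+F)+\kappa N^{-1}\sqrt{2\gamma\log|\mathcal C|}.
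\]
The last term is $O(\kappa^2\sqrt\gamma)=o(1)$. Since $\eta$ is arbitrary, the proof is complete.
\end{proof}

\subsection{Replacing the field by a polynomial}
The field $Y$ is not a function of boundedly many random matrices. To remedy this we use the following expander estimate (see \cite{Pis}). If $A_1,\dots,A_k$ are independent Haar unitaries and $\Theta(T)=\frac1k\sum_aA_a^*TA_a$, then the norm $\lambda$ of $\Theta-\tr(\cdot)1$ on $(M_N(\mathbb C),\|\cdot\|_2)$ satisfies $\E\lambda\le C/\sqrt k$.

\begin{theorem}\label{ground}
For each $r$ there are self-adjoint $*$-polynomials $P_p(W,V)$, independent of $N$, such that for every $L$ and uniformly in $F\in\mathcal F_L$,
\[
\Lambda_N(F)=\E\max_{V\in\G}\big(\tr P_p(W_N,V)+F(V)\big)-\E\max_{V\in\G}\tr P_p(W_N,V)+o(1).
\]
\end{theorem}
\begin{proof}
With $\kappa Y$ in place of $\tr P_p$, this follows from Proposition \ref{gumbel} applied to $F$ and to $0$. Fix $p$. It suffices to find $P_p$ such that the replacement changes $\E\max(\kappa Y+F)$ by $O(1/p)$, for all $F\in\mathcal F_p$ and all large $N$.

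Put $V_i=1$ for $r<i\le2r$, and let $\mathcal W$ be the list of the $(2rk)^{2p}$ words
\[
w(V)=V_{i_1}A_{a_1}V_{i_2}^*A_{a_2}\cdots V_{i_{2p-1}}A_{a_{2p-1}}V_{i_{2p}}^*A_{a_{2p}}.
\]
Take independent complex Ginibre matrices $G_w$ with entries of variance $1/N$, and set
\[
\widetilde Y(V)=\sqrt{2/|\mathcal W|}\sum_{w\in\mathcal W}\mathrm{Re}\,\tr\big(G_ww(V)\big).
\]
Given $A$, this is a centered Gaussian field with covariance $\widetilde K/N^2$, where
\[
\widetilde K(V,V')=\frac1{|\mathcal W|}\sum_w\mathrm{Re}\,\tr\big(w(V)^*w(V')\big)=\mathrm{Re}\,\tr\big((\Theta S_2\Theta S_1)^p(1)\big).
\]
Here $S_1(T)=\frac1{2r}\sum_iV_i^*TV_i'$ and $S_2(T)=\frac1{2r}\sum_iV_iTV_i'^*$. All these maps are contractions, and $\tr S_1(1)=z$, $\tr S_2(1)=\bar z$. Replacing each $\Theta$ by $\tr(\cdot)1$, we obtain $|\widetilde K-K|\le2p\lambda$ on $\G\times\G$.

The increments of both $Y$ and $\widetilde Y$ have standard deviation at most $2p\sqrt r\,d/N$, whatever $k$ and $A$ are. By Dudley's bound for the modulus of continuity, restricting either maximum to a $\delta$-net changes its expectation by at most
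\[
p\delta+C_{p,r}\int_0^\delta\sqrt{\log(1+2\pi/u)}\,du.
\]
Choose $\delta$ so that this is below $1/p$. The net can be taken with at most $(1+2\pi/\delta)^D$ points. By \S2.4, the expected maxima of $\kappa Y+F$ and $\kappa\widetilde Y+F$ on it differ by at most
\[
\kappa\,\E\sqrt{4p\lambda r\log(1+2\pi/\delta)}.
\]
Choose $k$ so that this is below $1/p$ too.

Finally, the polar decomposition of a Ginibre matrix consists of a Haar unitary and an independent, unitarily invariant positive matrix, whose spectral measure tends to the quarter-circle law. That law is the image of the uniform measure on the circle under a continuous function. Hence for any $\eta>0$ there are a real trigonometric polynomial $q$ and a coupling of $G_w$ with two independent Haar unitaries $W_w,W_w'$ such that $\E\|G_w-W_wq(W_w')\|_2\le\eta$ for large $N$. Substituting $W_wq(W_w')$ for $G_w$ changes the expected maximum by at most $\kappa\sqrt{2|\mathcal W|}\,\eta$, which we make less than $1/p$. After this substitution $\kappa\widetilde Y$ has the form $\tr P_p(W_N,V)$.
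\end{proof}

\section{A criterion for the large deviation principle}

By substituting values $u_i(t)$ of the process for $V$, we regard test functions as bounded continuous functions of $\varphi$, and similarly for $\tau$.

\subsection{Necessity}

\begin{lemma}\label{reach}
For all $r$ and $\eta>0$ there is $C$ such that, for all $N$ and $V\in\UN^r$,
\[
\PP\big(\|U_1(k)-V_k\|_2\le\eta\text{ for }k=1,\dots,r\big)\ge e^{-CN^2}.
\]
\end{lemma}
\begin{proof}
Put $s=\min(1,\eta^2/2)$. By the independence of the increments over the intervals $[k-s,k]$, it suffices to bound from below the probability of $E=\{\|U_1(s)-e^{\ii A}\|_2\le\eta\}$, uniformly for $A=A^*$ with $\|A\|\le\pi$.

The process $e^{\ii tA/s}U_1(t)$ solves the equation of \S2.1 driven by a matrix Brownian motion with drift $A/s$. Its law $\mathbb Q$ on $[0,s]$ therefore has relative entropy at most $\pi^2N^2/2s$ with respect to that of $U_1$. Since $\E\|U_1(s)-1\|_2^2\le s$, we have $\mathbb Q(E)\ge1/2$. The entropy inequality now gives $\frac12\log(1/\PP(E))\le\pi^2N^2/2s+\log2$.
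\end{proof}

\begin{proposition}\label{nec}
If $\varphi_N$ satisfies an LDP, then the data converge existentially, and the limits are determined by the rate function. The same holds for $\tau_N$, provided that the first family contains the real and imaginary parts of a unitary $T_N$ whose spectral measure tends to the uniform one.
\end{proposition}
\begin{proof}
Let $J$ be the rate function, and substitute $u_1(1),\dots,u_1(r)$ in a test function $f$. We claim that
\begin{equation}\label{dom}
\lim_N\max_Vf(X_N,V)=\sup\{f(\varphi):J(\varphi)<\infty\}.
\end{equation}
If $J(\varphi)<\infty$, the open set $\{f>f(\varphi)-\eta\}$ has positive probability for all large $N$. This bounds the lower limit from below. If $\max_Vf\ge c$ along a subsequence, then by Lemma \ref{reach} the closed set $\{f\ge c-\eta\}$ has probability at least $e^{-CN^2}$ along it. That set thus contains a point where $J$ is finite, and \eqref{dom} follows.

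For $\tau_N$, put $T(t)=U_1(t)T_NU_1(t)^*$ and substitute $T(2k-1)T(2k)$ for $V_k$. Every unitary $V$ is within $o(1)$ in $\|\cdot\|_2$ of a product of two conjugates of $T_N$, uniformly in $V$ as $N\to\infty$. Indeed, if $S$ is a Haar unitary then so is $S^*V$, and with positive probability both have nearly uniform spectral measure. Hence the substitution does not affect the asymptotics of the maximum, and the preceding argument applies.
\end{proof}

\subsection{Sufficiency}

\begin{lemma}\label{inv}
Assume that all the limits \eqref{e} exist. Then almost every realization of $(W_N)$ has the following property. Let $Z_1,\dots,Z_r$ be independent random unitaries with conjugation invariant laws, whose spectral measures satisfy LDPs. Then
\[
\lim_NN^{-2}\log\E_Z\,e^{N^2f(\widehat X_N,Z)}
\]
exists for every test function $f$, and depends on the data only through $e$.
\end{lemma}
\begin{proof}
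The function $f$ involves finitely many $W_{N,k}$. Condition on these, and apply Theorem \ref{ground} with $P_p$ written in other ones. Since $\tr P_p+f$ is a test function, we see that
\begin{equation}\label{haar}
\lim_N\E\,\Lambda_N\big(f(\widehat X_N,\cdot)\big)=\lim_p\big(e(\mathrm{tr}\,P_p+f)-e(\mathrm{tr}\,P_p)\big),
\end{equation}
both limits existing. By concentration and separability, almost surely \eqref{haar} holds without the expectation, for all $f$ at once. Fix such a realization for which the spectral measure of $W_{N,1}$ also tends to the uniform one.

For unitaries $T_k$ with spectral measures $\nu=(\nu_1,\dots,\nu_r)$, put
\[
\Psi_N(\nu)=\Lambda_N\big(V\mapsto f(\widehat X_N,(V_kT_kV_k^*)_k)\big).
\]
These functions are uniformly Lipschitz for the quadratic Wasserstein distance. If $T_k=g_k(W_{N,1})$ with $g_k:\mathbb T\to\mathbb T$ continuous, the function of $V$ is a uniform limit of test functions, so its value under $\Lambda_N$ converges by \eqref{haar}. The images of the uniform measure under such maps $g_k$ are dense in the compact space of probability measures on $\mathbb T$. Hence there is a Lipschitz function $\Psi$, determined by $e$, with $\sup|\Psi_N-\Psi|\to0$. The expectation in the statement equals $\E e^{N^2\Psi_N(\nu)}$, where $\nu$ now consists of the spectral measures of the $Z_k$. Varadhan's lemma \cite[Theorem 4.3.1]{DZ} completes the proof.
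\end{proof}

To apply this lemma we approximate the Brownian motion by exponentials of GUE matrices. We drop the index $i$. For a division $0=s_0<\dots<s_m=T$ of mesh at most $\delta$, define $\widetilde U_0=1$ and $\widetilde U_{k+1}=e^{\ii(H(s_{k+1})-H(s_k))}\widetilde U_k$.

\begin{lemma}\label{euler}
For every $\beta>0$ there is $C_\beta$ such that, for all sufficiently small $\delta$ and all $N,k$,
\[
\E\exp\big(\tfrac12\beta N^2\|U(s_k)-\widetilde U_k\|_2^2\big)\le\exp\big(C_\beta N^2T\sqrt\delta\big).
\]
\end{lemma}
\begin{proof}
We have $\frac12\|U(s_k)-\widetilde U_k\|_2^2=1-\mathrm{Re}\,\tr(\widetilde U_k^*U(s_k))$. Given the past, its increment over a step of length $s\le1$ is distributed as
\[
\phi=\mathrm{Re}\,\tr\big(e^{-\ii H(s)}(e^{\ii H(s)}-U(s))A\big)
\]
for a fixed unitary $A$. So it suffices to prove $\log\E e^{\beta N^2\phi}\le C_\beta N^2s^{3/2}$.

Let $\mathbb Q$ be the probability measure with density proportional to $e^{\beta N^2\phi}$. By F\"ollmer's representation (see \cite{Leh}), $H(t)=B(t)+\int_0^ta\,dt'$ with a matrix Brownian motion $B$ under $\mathbb Q$, and
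\begin{equation}\label{fol}
N^{-2}\log\E e^{\beta N^2\phi}=\beta\,\E_{\mathbb Q}\phi-\frac{\alpha^2}2,\qquad\alpha^2=\E_{\mathbb Q}\int_0^s\|a\|_2^2\,dt.
\end{equation}
Write $[S]=(\E_{\mathbb Q}\|S\|_2^2)^{1/2}$ and $\bar a=\int_0^sa\,dt$. Then $[\bar a]\le\sqrt s\,\alpha$, and both $[H(t)]$ and $[U(t)-1]$ are at most $2\sqrt s(1+\alpha)$ for $t\le s$. The equation for $U$ reads
\[
U(s)=1+\ii H(s)-\frac s2+\ii\int_0^sdB\,(U-1)+\int_0^s\big(\ii a-\tfrac12\big)(U-1)\,dt.
\]
By the formulas of Duhamel and Taylor, at time $s$,
\[
\big\|e^{\ii H}-1-\ii H+\tfrac12B^2\big\|_1\le\tfrac16\tr|B|^3+\|\bar a\|_2(\|B\|_2+\|\bar a\|_2).
\]
Consequently $U(s)-e^{\ii H(s)}=M+S$, where
\[
M=\ii\int_0^sdB\,(U-1)+\tfrac12(B(s)^2-s),\qquad \E_{\mathbb Q}\|S\|_1\le C(s^{3/2}+s\alpha+s\alpha^2).
\]
Here $\E_{\mathbb Q}M=0$ and $[M]\le Cs(1+\alpha)$. It follows that
\[
|\E_{\mathbb Q}\phi|\le[H(s)]\,[M]+\E_{\mathbb Q}\|S\|_1\le C'(s^{3/2}+s\alpha+s\alpha^2).
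\]
If $\beta C's\le1/4$, the right-hand side of \eqref{fol} is thus at most $C_\beta s^{3/2}$, whatever $\alpha$ is.
\end{proof}

\begin{theorem}\label{main}
For any data $X_N$ the following are equivalent.
\begin{itemize}
\item[(i)] For almost every $(W_N)$, $\varphi_N$ with data $\widehat X_N$ satisfies an LDP.
\item[(ii)] For almost every $(W_N)$, $\tau_N$ with data $\widehat X_N$ satisfies an LDP.
\item[(iii)] The limit $e(f)$ in \eqref{e} exists for every test function $f$.
\end{itemize}
In this case each of the two rate functions is good and non-random, determines $e$, and is determined by $e$. Moreover, $\varphi_N$ and $\tau_N$ with the original data $X_N$ satisfy LDPs.
\end{theorem}
\begin{proof}
By Proposition \ref{nec} and \S2.2, each of (i) and (ii) implies (iii), and the rate function determines $e$.

Assume (iii), and fix a realization as in Lemma \ref{inv}. Let $f$ be a test function of the process, and take a division that contains the times occurring in $f$. The spectral measures of the unitaries $e^{\ii(H_i(s_{k+1})-H_i(s_k))}$ satisfy LDPs by \cite{BAG} and the contraction principle. Hence, by Lemma \ref{inv}, $N^{-2}\log\E e^{N^2f}$ converges when $U$ is replaced by $\widetilde U$.

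Given $\eta>0$, choose $\beta$ and then $\delta$ in Lemma \ref{euler} so that the two values of $f$ differ by at most $\eta$ outside an event of probability $O(e^{-N^2(2\|f\|_\infty+1)})$. The two normalized logarithms then differ by at most $\eta$ in the limit. Therefore
\[
\Lambda(f)=\lim_NN^{-2}\log\E e^{N^2f(\varphi_N)}
\]
exists and is determined by $e$.

The test functions form a vector lattice that contains the constants and separates points. By exponential tightness and Bryc's theorem \cite[Theorem 4.4.10]{DZ}, $\varphi_N$ satisfies an LDP with a good rate function $J$, and $\Lambda(f)=\sup(f-J)$. If $0\le c<J(\varphi)$, the compactness of $\{J\le c\}$ provides a test function $f\le0$ with $f(\varphi)=0$ and $f\le-c$ on that set. Then $\Lambda(f)\le-c$. Hence $J(\varphi)=\sup_f(f(\varphi)-\Lambda(f))$, the supremum being over test functions, and $J$ is determined by $e$. This proves (i). The remaining assertions follow from the contraction principle.
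\end{proof}

By a diagonal argument, every sequence of data satisfies (iii) along a subsequence.

\section{Applications}

From now on $N$ runs through all positive integers.

\subsection{Data without a large deviation principle}
In \cite{U1,U2,U3} the data are only assumed to converge in distribution. This is not enough, and neither are much stronger spectral assumptions.

\begin{theorem}\label{fail}
There are triples $T_N\in\UN^3$ with the following properties.
\begin{itemize}
\item[(1)] $T_N$ converges strongly to three free Haar unitaries. So does $(T_{N,i}^{\otimes a}\otimes\overline{T}_{N,i}^{\otimes b})_{i}$, restricted to the orthogonal complement of the $\UN$-invariant vectors, whenever $a+b\geq1$.
\item[(2)] Let $n=2$, and let the $i$th family consist of the real and imaginary parts of $T_{N,i}$. Then neither $\varphi_N$ nor $\tau_N$ satisfies an LDP.
\end{itemize}
\end{theorem}
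\begin{proof}
Put $\theta(V_1,V_2)=(V_1^2,V_1V_2,V_2^2)$. Take $T_N=(W_{N,1},W_{N,2},W_{N,3})$ for even $N$, and $T_N=\theta(W_{N,1},W_{N,2})$ for odd $N$. Independent Haar unitaries almost surely have property (1) by \cite{BC}. The three words in $\theta$ freely generate a subgroup of index two of $\mathbb F_2$, so (1) holds along the odd sizes too.

Let $f(T,V)=-\sum_i\|T_i-\theta(V)_i\|_2^2$. For odd $N$ its maximum is $0$. Since $\theta$ is Lipschitz uniformly in $N$, \S2.3 shows that the $\delta$-neighborhood of its image has measure at most
\[
(1+2\pi/\delta)^{2N^2}(C\delta)^{3N^2}\le e^{-N^2}
\]
for a small fixed $\delta$. Thus, almost surely, the maximum stays bounded away from $0$ along large even $N$. The data do not converge existentially, and Proposition \ref{nec} gives (2).
\end{proof}

\subsection{Relation to Voiculescu's question}
We use the unitary version of free entropy in the presence of other variables \cite{V1}. Let $v,v'$ be finite tuples of unitaries in a tracial $W^*$-probability space. For an open neighborhood $O$ of their joint law, let $\Gamma_N(O)$ be the set of unitary tuples $V$ such that the law of $(V,V')$ lies in $O$ for some unitary tuple $V'$. Set
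\[
\overline\chi_u(v:v')=\inf_O\limsup_NN^{-2}\log\mu(\Gamma_N(O)),
\]
and define $\underline\chi_u(v:v')$ in the same way with $\liminf$.

\begin{corollary}\label{voic}
The following are equivalent.
\begin{itemize}
\item[(a)] Almost surely, the matrix liberation process with data $W_N$ satisfies an LDP.
\item[(b)] $\E\max_Vf(W_N,V)$ converges for every test function $f$.
\item[(c)] $\overline\chi_u(v:v')=\underline\chi_u(v:v')$ for all $v,v'$.
\end{itemize}
If they hold, then the $\limsup$ and $\liminf$ versions of Voiculescu's $\chi$ agree for all self-adjoint tuples. Moreover, for all data converging in distribution to a hyperfinite law, $\varphi_N$ and $\tau_N$ then satisfy LDPs whose rate functions depend only on that law.
\end{corollary}
\begin{proof}
The equivalence of (a) and (b) is Theorem \ref{main} with $X_N=0$.

Assume (b). Given $O$ and $c>0$, choose a test function $-c\le f\le0$ which vanishes near the law of $(v,v')$ and equals $-c$ outside $O$. Put $F(V)=\max_{V'}f(V,V')$. In Theorem \ref{ground} the maxima over $V$ and $V'$ combine into a single one, so $\Lambda_N(F)$ converges. Hence
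\[
\overline\chi_u(v:v')\le\lim_N\Lambda_N(F)\le\max\Big\{\liminf_NN^{-2}\log\mu(\Gamma_N(O)),\,-c\Big\},
\]
and (c) follows.

Assume (c), and put $c=\limsup_N\E\max_{V'}f(W_N,V')$. Let $\eta>0$. The compact set of laws $\{f\ge c-\eta\}$ contains one with $\overline\chi_u=0$. Otherwise a finite cover would give $\PP(\max_{V'}f\ge c-\eta)\to0$, contrary to concentration. For that law $\underline\chi_u=0$, so $N^{-2}\log\PP(\max_{V'}f>c-2\eta)\to0$. By concentration again, $\liminf_N\E\max_{V'}f\ge c-2\eta$. This proves (b).

Now assume (b), and let $S_1,\dots,S_r$ be independent and uniform on the self-adjoint matrices of norm at most $R$. Their spectral measures satisfy LDPs, and the volume of this ball, normalized as in the definition of $\chi_R$, has a limit \cite[Chapter 5]{HP}. Apply Lemma \ref{inv} to $Z_k=e^{\ii S_k/R}$, of which $S_k$ is a continuous function. By Bryc's theorem the joint law of $(S_k)$ satisfies an LDP on a compact metrizable space. Therefore the two versions of $\chi_R$ agree for every $R$.

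Finally, let the limit law of $X_N$ be hyperfinite. The finitely many limit variables $x$ occurring in a test function $f$ can be realized in $L(\mathbb F_2)$. By Kaplansky's theorem they are $\|\cdot\|_2$-limits of self-adjoint tuples $Q$ from $\mathbb C\mathbb F_2$ with universal norms at most $R$. Any two sufficiently accurate microstates of a hyperfinite tuple are nearly unitarily conjugate \cite{Jung}. So, given $\eta>0$, we can choose $Q$ such that, with probability tending to one, the relevant part of $X_N$ is within $\eta$ of a conjugate of $Q(W',W'')$. Here $W',W''$ are two further independent Haar unitaries. Since the law of $W_N$ is conjugation invariant,
\[
\limsup_N\Big|\E\max_Vf(X_N,W_N,V)-\E\max_Vf(Q(W',W''),W_N,V)\Big|\le C_f\,\eta.
\]
By (b), $e(f)$ exists and depends only on the limit law. Theorem \ref{main} concludes the proof.
\end{proof}

\end{document}
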